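\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\underline 1}
\newcommand{\ev}{{\cup}}
\newcommand{\coev}{{\cap}}

\begin{document}

\title{Braided ZX calculus from the fusion operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Majid's theorem that a Hopf algebra in a braided category with a normalised pair of integrals amplifies to a braided Frobenius-Hopf algebra. The new coproduct and product are obtained by attaching one integral or the other to the inverse of the fusion operator. Both Frobenius structures and the second Hopf algebra then come from a single identity, which says that this operator is a module map. The proof starts from the Hopf algebra axioms, does not use antimultiplicativity of the antipode, and does not assume that the antipode is invertible.
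\end{abstract}
\maketitle

\section{Introduction}

This note concerns the algebra underlying ZX calculus \cite{CD,DD}: a red and a green Frobenius algebra on one object, whose products and coproducts recombine into two Hopf algebras. Collins and Duncan \cite{CoD} showed that every finite-dimensional Hopf algebra belongs to such a system. Majid \cite[Cor.~4.3]{Ma} proved the braided version. It starts from a Hopf algebra $H$ in any braided category, with invertible antipode, a left integral $\Lambda$ in $H$ and a right integral $\lambda$ on $H$ such that $\lambda\Lambda=1$. The second Hopf algebra then lives in the category with reversed braiding, and its opposite is the dual of $H$.

Our aim is a simpler proof of this result, which is Theorem~\ref{main} below. The proof in \cite{Ma} checks the two snake identities for the integrals by separate calculations, converts the resulting forms into Frobenius algebras, checks the second bialgebra law and antipode, and then identifies the dual. It repeatedly moves antipodes through products, creating braid crossings that must later be removed. We work instead with the fusion operator
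\[ W=(\id\tens\mu)(\Delta\tens\id).\]
The red coproduct is $W^{-1}(\Lambda\tens\id)$ and the green product is $(\id\tens\lambda)W^{-1}$. The bialgebra axiom says that $W$ is a module map, hence so is $W^{-1}$. Feeding $\Lambda$ into this identity gives the red Frobenius law, and turning the page through $180^\circ$ gives the green one. Closing the same identity with $\lambda\tens\lambda$ identifies the dual of $H$, after which the second bialgebra law is a cancellation in the braid group. The second antipode law reduces to $W^{-1}W=\id$. Section~\ref{secpre} fixes notation and proves the identity. Section~\ref{secmain} proves the theorem and then deduces the other forms of it given in \cite{Ma}.

We end the introduction with some background and credits. That integrals give Frobenius forms goes back to Larson and Sweedler \cite{LS}. For braided Hopf algebras with duals see \cite{BKLT,Tak}, and for a direct graphical proof of nondegeneracy, with invertible antipode, see \cite[App.~A.2]{FS}. Apart from \cite{Ma}, the closest works are \cite{CoD} (see also \cite{Col}), which treats symmetric categories and carries nondegeneracy as an extra condition on the integrals, and \cite{BFVV}, which obtains the four structures from a theory of integrals for Hopf categories with duals. There is also a recent Larson--Sweedler theorem for Hopf monads on rigid categories \cite{CHR}. That normalised integrals force the antipode to be invertible is \cite[Lem.~3.5]{CoD} in the symmetric case.

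Our tools are likewise known. Recovering a quantum group and its dual from one operator, with the integrals as fixed and cofixed vectors, is the point of view of Baaj and Skandalis \cite{BS}. Fusion operators in braided categories are studied in \cite{Str}, and their module property is standard \cite{BLV}. The bimodule map made from an integral is familiar from Maschke's theorem \cite{LS,Boh}. What we contribute is the argument that gets the whole of the braided theorem out of this one property of $W$.

\section{F-algebras and the fusion operator}\label{secpre}

Nothing in this section is new. We work in a braided category $\CC$ with unit object $\one$, taken strict by coherence. No linearity, duals or limits are assumed. Juxtaposition is composition, $\id$ is the identity of the object $H$ under discussion, and $1=\id_{\one}$. We write $\Psi=\Psi_{H,H}$, and $\sigma_i$ for $\Psi$ acting on factors $i,i+1$ of $H^{\tens4}$. The category with reversed braiding is $\overline\CC$.

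\subsection{F-algebras and transposes}\label{secF}

An {\em F-algebra} is an algebra $(H,m,u)$ together with a coalgebra $(H,d,e)$ obeying the Frobenius laws
\[ (m\tens\id)(\id\tens d)=dm=(\id\tens m)(d\tens\id).\]
Its {\em form} is $\ev=em$ and its {\em metric} is $\coev=du$. Composing the Frobenius laws with $e$ and $u$ gives
\begin{equation}\label{bend} m=(\ev\tens\id)(\id\tens d),\qquad (\ev\tens\id)(\id\tens\coev)=\id=(\id\tens\ev)(\coev\tens\id).\end{equation}
The last two equalities, the snake identities, make $H$ its own dual. Thus every $f:H^{\tens k}\to H^{\tens l}$ has a unique transpose $f^t:H^{\tens l}\to H^{\tens k}$ with
\[ \ev_l(f\tens\id^{\tens l})=\ev_k(\id^{\tens k}\tens f^t),\quad\text{where}\quad \ev_0=1,\quad \ev_{n+1}=\ev(\id\tens\ev_n\tens\id).\]
Transposition reverses the order of composites and of tensor products. Naturality of the braiding gives
\begin{equation}\label{nest} \ev_2=(\ev\tens\ev)\sigma_2\sigma_3=(\ev\tens\ev)\sigma_2\sigma_1.\end{equation}
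As $\sigma_1,\sigma_3$ commute, it follows that $\ev_2\sigma_1=\ev_2\sigma_3$, that is, $\Psi^t=\Psi$.

\subsection{Hopf algebras and the half-turn}\label{secH}

A {\em Hopf algebra} in $\CC$ is an algebra $(H,\mu,\eta)$ and coalgebra $(H,\Delta,\eps)$ with a morphism $S:H\to H$ such that
\begin{gather*}
\Delta\mu=(\mu\tens\mu)\sigma_2(\Delta\tens\Delta),\quad \Delta\eta=\eta\tens\eta,\quad\eps\mu=\eps\tens\eps,\quad\eps\eta=1,\\
\mu(S\tens\id)\Delta=\eta\eps=\mu(\id\tens S)\Delta.
\end{gather*}
A {\em normalised pair of integrals} consists of $\Lambda:\one\to H$ and $\lambda:H\to\one$ (the $\int$ of \cite{Ma}) with
\begin{equation}\label{int} \mu(\id\tens\Lambda)=\Lambda\eps,\qquad(\lambda\tens\id)\Delta=\eta\lambda,\qquad\lambda\Lambda=1.\end{equation}

The {\em half-turn} of a formula is obtained by reversing the order of composites and of tensor products, keeping $S$ and $\Psi$, and exchanging
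\[ \mu\leftrightarrow\Delta,\qquad\eta\leftrightarrow\eps,\qquad\Lambda\leftrightarrow\lambda.\]
This permutes the axioms above. In other words, $H$ is also a Hopf algebra with normalised integrals in the braided category obtained from $\CC$ by reversing arrows and tensor products. So the half-turn of any consequence of the axioms is another one. For the same reason, given a form and metric obeying the snake identities, the transposed structure
\[ H^\star=(H,\Delta^t,\eps^t,\mu^t,\eta^t,S^t)\]
is a Hopf algebra in $\CC$. This is the {\em categorical dual} of $H$.

The {\em fusion operator} and the diagonal action of $H$ on $H\tens H$ are
\[ W=(\id\tens\mu)(\Delta\tens\id),\qquad\rho=(\mu\tens\mu)\sigma_2(\Delta\tens\id\tens\id).\]
For vector spaces, $W(x\tens y)=x_1\tens x_2y$ and $\rho(h\tens x\tens y)=h_1x\tens h_2y$.

\begin{lemma}[cf.\ \cite{Str,BLV}]\label{lemW}
$W$ has inverse $W^{-1}=(\id\tens\mu)(\id\tens S\tens\id)(\Delta\tens\id)$, both are fixed by the half-turn, and
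\begin{equation}\label{key} (\mu\tens\id)(\id\tens W^{-1})=W^{-1}\rho.\end{equation}
\end{lemma}
\begin{proof}
Put $W_f=(\id\tens\mu)(\id\tens f\tens\id)(\Delta\tens\id)$. By (co)associativity, $W_fW_{f'}=W_{\mu(f\tens f')\Delta}$, and $W_{\eta\eps}$ is the identity. Hence $W_S$ inverts $W=W_{\id}$. Both formulae are their own half-turns. The bialgebra axiom and associativity give
\[ W(\mu\tens\id)=(\mu\tens\mu)(\id\tens\Psi\tens\mu)(\Delta\tens\Delta\tens\id)=\rho(\id\tens W),\]
which rearranges to (\ref{key}).
\end{proof}

\section{Construction of the braided interacting pair}\label{secmain}

\begin{definition}[\cite{DD,CoD,Ma}]
A {\em braided F-Hopf algebra} is an object with two F-algebra structures, red and green, such that the red algebra and green coalgebra form a Hopf algebra in $\CC$, and the green algebra and red coalgebra form a Hopf algebra in $\overline\CC$.
\end{definition}

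We mark colours by subscripts $r,g$, except on the given product $\mu$, which is red, and the given coproduct $\Delta$, which is green. Define
\[ \Delta_r=W^{-1}(\Lambda\tens\id),\qquad\mu_g=(\id\tens\lambda)W^{-1},\qquad\tilde S=(\id\tens\lambda)W(\Lambda\tens\id).\]
These are the maps of \cite{Ma}. For vector spaces they read
\[ \Delta_rh=\Lambda_1\tens(S\Lambda_2)h,\qquad\mu_g(h\tens h')=h_1\lambda((Sh_2)h'),\qquad\tilde Sh=\Lambda_1\lambda(\Lambda_2h).\]
The half-turn exchanges $\Delta_r$ with $\mu_g$ and fixes $\tilde S$.

\begin{theorem}[{cf.\ \cite[Cor.~4.3]{Ma}}]\label{main}
A Hopf algebra $H$ in $\CC$ with a normalised pair of integrals extends to a braided F-Hopf algebra. More precisely:
\begin{enumerate}
\item[(a)] $(\mu,\eta,\Delta_r,\lambda)$ and $(\mu_g,\Lambda,\Delta,\eps)$ are F-algebras, with forms and metrics
\[ \ev_r=\lambda\mu,\quad\coev_r=(\id\tens S)\Delta\Lambda,\qquad\ev_g=\lambda\mu(S\tens\id),\quad\coev_g=\Delta\Lambda.\]
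Moreover, $S$ is invertible, $S=(\ev_g\tens\id)(\id\tens\coev_r)$ and $\tilde S=(\id\tens\ev_r)(\coev_g\tens\id)$.
\item[(b)] $\tilde S$ is invertible and $\tilde H^{op}=(H,\mu_g\Psi,\Lambda,\Delta_r,\lambda,\tilde S^{-1})$ is a Hopf algebra in $\CC$. It equals $H^\star$ computed with the red form.
\item[(c)] $\tilde H=(H,\mu_g,\Lambda,\Delta_r,\lambda,\tilde S)$ is a Hopf algebra in $\overline\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{int}) we have $(\lambda\tens\id)W=\lambda\tens\id$, hence $(\lambda\tens\id)W^{-1}=\lambda\tens\id$. This gives the first two of the following, and the other two are their half-turns:
\begin{equation}\label{units} (\lambda\tens\id)\Delta_r=\id,\quad\lambda\mu_g=\lambda\tens\lambda,\qquad\mu_g(\id\tens\Lambda)=\id,\quad\Delta_r\Lambda=\Lambda\tens\Lambda.\end{equation}

(a) Insert $\Lambda$ into the middle input of (\ref{key}). Since $\rho(\id\tens\Lambda\tens\id)=\Lambda\tens\mu$ by naturality and (\ref{int}), we obtain the first Frobenius law in
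\[ (\mu\tens\id)(\id\tens\Delta_r)=\Delta_r\mu=(\id\tens\mu)(\Delta_r\tens\id).\]
The second is just associativity of $\mu$. The first gives $\Delta_r=(\mu\tens\id)(\id\tens\Delta_r\eta)$, so that the second gives
\[ (\Delta_r\tens\id)\Delta_r=(\id\tens\mu\tens\id)(\Delta_r\tens\Delta_r\eta)=(\id\tens\Delta_r)\Delta_r.\]
By the half-turn, the green Frobenius laws hold and $\mu_g$ is associative.

In view of (\ref{units}), one counit law and one unit law remain. Both say that
\[ Q=(\id\tens\lambda)\Delta_r=\mu_g(\Lambda\tens\id)\]
is the identity. The green and red Frobenius laws give, respectively,
\[ \Delta Q=(Q\tens\id)\Delta,\qquad Q\mu=\mu(\id\tens Q).\]
From the first, $Q\eta=(\eps\tens\id)\Delta Q\eta=c\tens\eta$ with $c=\eps Q\eta$ a scalar. From the second, $Q=\mu(\id\tens Q\eta)=\id\tens c$. Then $c=\lambda Q\Lambda=1$ by (\ref{units}). So we have two F-algebras.

The formulae for the forms, the metrics and $\tilde S$ are immediate from the definitions. Put $P=(\ev_r\tens\id)(\id\tens\coev_g)$. The first snake identity in (\ref{bend}) reads $SP=\id$ in red and $PS=\id$ in green. Hence $S$ is invertible, and $(\ev_g\tens\id)(\id\tens\coev_r)=SPS=S$.

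(b) We transpose with respect to $\ev=\ev_r$. Apply $\lambda\tens\lambda$ to the outputs of (\ref{key}). Since $(\lambda\tens\lambda)W^{-1}=\lambda\tens\lambda$, the result is
\[ \ev(\id\tens\mu_g)=(\ev\tens\ev)\sigma_2(\Delta\tens\id\tens\id).\]
Precomposing with $\id\tens\Psi$ and using (\ref{nest}) gives $\Delta^t=\mu_g\Psi$. The remaining transposes are read off from
\begin{gather*}
\ev(\mu\tens\id)=\ev(\id\tens\mu)=\ev_2(\id\tens\id\tens\Delta_r),\qquad\ev(\eta\tens\id)=\lambda,\qquad\eps=\ev(\id\tens\Lambda),\\
\ev(P\tens\id)=(\ev\tens\ev)(\id\tens\coev_g\tens\id)=\ev(\id\tens\tilde S),
\end{gather*}
where the first line uses (\ref{bend}) and (\ref{int}). They are $\mu^t=\Delta_r$, $\eta^t=\lambda$, $\eps^t=\Lambda$ and $(S^{-1})^t=\tilde S$. Thus $\tilde S$ has inverse $S^t$, and $\tilde H^{op}=H^\star$.

(c) The bialgebra law of $H^\star$ is
\[ \Delta_r\mu_g\Psi=(\mu_g\tens\mu_g)\sigma_1\sigma_3\sigma_2(\Delta_r\tens\Delta_r).\]
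Precompose with $\Psi^{-1}$. By naturality, $(\Delta_r\tens\Delta_r)\Psi^{-1}=(\sigma_2\sigma_1\sigma_3\sigma_2)^{-1}(\Delta_r\tens\Delta_r)$, so
\[ \Delta_r\mu_g=(\mu_g\tens\mu_g)\sigma_2^{-1}(\Delta_r\tens\Delta_r).\]
Together with (\ref{units}) and $\lambda\Lambda=1$, this makes $\tilde H$ a bialgebra in $\overline\CC$. Finally, (\ref{bend}) gives $(\tilde S\tens\id)\Delta_r=(\id\tens\mu)(\coev_g\tens\id)=W(\Lambda\tens\id)$. Therefore
\[ \mu_g(\tilde S\tens\id)\Delta_r=(\id\tens\lambda)W^{-1}W(\Lambda\tens\id)=\Lambda\lambda,\]
and the other antipode axiom is the half-turn of this one.
\end{proof}

\begin{remark}
Our dual has evaluation $H\tens H^\star\to\one$, matching the Fourier transform $h\mapsto\lambda(\,\cdot\,h)$ of \cite[Sec.~3.4]{Ma}. The side is a matter of convention. The same Hopf algebra is the dual on the other side, with evaluation $\ev\Psi(\id\tens S^2)$. Indeed, nesting two copies of $\ev\Psi$ gives $\ev_2\sigma_1^2\Psi_{H\tens H,H\tens H}$, and the extra $\sigma_1^2$ is absorbed by the standard identities $S^2\mu=\mu\Psi^2(S^2\tens S^2)$ and $\Delta S^2=\Psi^2(S^2\tens S^2)\Delta$, see \cite{Ma:alg}.
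\end{remark}

Majid also states the construction with Frobenius forms in place of integrals as the input, and derives the version with integrals from it. We can go the other way, since those hypotheses already provide integrals.

\begin{corollary}[{cf.\ \cite[Prop.~2.8, Cors.~4.1, 4.2]{Ma}}]
Let $H$ be a Hopf algebra in $\CC$ whose algebra and coalgebra are Frobenius. That is, for some morphisms $\lambda$ and $\Lambda$ there are pairs $(\ev_r=\lambda\mu,\ \coev_r)$ and $(\ev_g,\ \coev_g=\Delta\Lambda)$ obeying the snake identities. If $S=(\ev_g\tens\id)(\id\tens\coev_r)$, then the conclusions of Theorem~\ref{main} hold with these forms and metrics.
\end{corollary}
\begin{proof}
The snake identities give $\ev_g=\ev_r(S\tens\id)$ and $\coev_r=(\id\tens S)\coev_g=W^{-1}(\Lambda\tens\eta)$, so it suffices to prove (\ref{int}). As $(\id\tens\eps)W=\id\tens\eps$, we have $(\id\tens\eps)\coev_r=\Lambda$, and hence $\ev_r(\id\tens\Lambda)=\eps$. Precomposing with $\eta$ gives $\lambda\Lambda=1$. Precomposing with $\mu$ gives
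\[ \ev_r(\id\tens\mu(\id\tens\Lambda))=\eps\tens\eps=\ev_r(\id\tens\Lambda\eps),\]
so $\mu(\id\tens\Lambda)=\Lambda\eps$ by nondegeneracy. The hypotheses are invariant under the half-turn, with colours exchanged, so $\lambda$ is a right integral.
\end{proof}

\begin{example}
A finite-dimensional Hopf algebra over a field $k$ has a normalised pair of integrals \cite{LS}, so it extends to an F-Hopf algebra, as in \cite{CoD} and \cite[Cor.~2.9]{Ma}. From $\mu=(\eps\tens\id)W$ and its half-turn we get the constants $\mu\Delta_r=\eps(\Lambda)\id$ and $\mu_g\Delta=\lambda(1_H)\id$. For the algebra $kX$ of a finite group with identity $e$, take $\Lambda=\sum_{x\in X}x$ and $\lambda(x)=\delta_{x,e}$. Then
\[ W^{-1}(x\tens y)=x\tens x^{-1}y,\qquad\Delta_ry=\sum_{x\in X}x\tens x^{-1}y,\qquad\mu_g(x\tens y)=\delta_{x,y}\,x.\]
When $X=\mathbb Z_2$, the operator $W$ is the CNOT gate. Up to scale, preparing its control in $|+\rangle$ gives the red coproduct, and postselecting its target on $\langle0|$ gives the green product.
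\end{example}

\section{Concluding remarks}

The symmetry between the two Hopf algebras can also be read from $W$. Since $(\mu_g\tens\id)(\id\tens\Delta\Lambda)=\Delta$ in the green F-algebra, the definition of $\Delta_r$ gives
\[ (\mu_g\tens\id)(\id\tens\Delta_r)=W^{-1}.\]
The left side is the mirror-image fusion operator of $\tilde H$. Passing from $H$ to its partner therefore amounts to inverting the generalised CNOT gate and exchanging the roles of control and target.

As in \cite{Ma}, the integrals here are morphisms to and from the unit object. In general their source and target is only an invertible object \cite{BKLT,Tak}, as happens for the braided line. Lemma~\ref{lemW} does not involve integrals and still applies, but $\Delta_r$ and $\mu_g$ would each acquire an extra leg labelled by that object. We have not pursued the corresponding change in the notion of an F-Hopf algebra.

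\begin{thebibliography}{99}

\bibitem{BS} S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci. \'Ecole Norm. Sup. 26 (1993) 425--488.

\bibitem{BKLT} Yu. Bespalov, T. Kerler, V. Lyubashenko and V. Turaev, Integrals for braided Hopf algebras, J. Pure Appl. Algebra 148 (2000) 113--164.

\bibitem{Boh} G. B\"ohm, Maschke type theorems for Hopf monoids, arXiv:2004.11519.

\bibitem{BLV} A. Brugui\`eres, S. Lack and A. Virelizier, Hopf monads on monoidal categories, Adv. Math. 227 (2011) 745--800.

\bibitem{BFVV} M. Buckley, T. Fieremans, C. Vasilakopoulou and J. Vercruysse, A Larson--Sweedler theorem for Hopf $\mathcal V$-categories, arXiv:1908.02049.

\bibitem{CHR} F. Calder\'on, S. Higuera and A. Rubiano, A Larson--Sweedler theorem for Hopf monads, arXiv:2612.47380.

\bibitem{CD} B. Coecke and R. Duncan, Interacting quantum observables: categorical algebra and diagrammatics, New J. Phys. 13 (2011) 043016.

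\bibitem{Col} J. Collins, {\em Hopf-Frobenius Algebras}, PhD thesis, University of Strathclyde, 2024.

\bibitem{CoD} J. Collins and R. Duncan, Hopf-Frobenius algebras and a simpler Drinfeld double, arXiv:1905.00797.

\bibitem{DD} R. Duncan and K. Dunne, Interacting Frobenius algebras are Hopf, arXiv:1601.04964.

\bibitem{FS} J. Fuchs and C. Schweigert, Hopf algebras and finite tensor categories in conformal field theory, arXiv:1004.3405.

\bibitem{LS} R.G. Larson and M.E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, Amer. J. Math. 91 (1969) 75--94.

\bibitem{Ma:alg} S. Majid, Algebras and Hopf algebras in braided categories, Lecture Notes in Pure and Appl. Math. 158 (1994) 55--105.

\bibitem{Ma} S. Majid, Quantum and braided ZX calculus, J. Phys. A 55 (2022) 254007. Numbering refers to arXiv:2103.07264.

\bibitem{Str} R. Street, Fusion operators and cocycloids in monoidal categories, Appl. Categ. Structures 6 (1998) 177--191.

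\bibitem{Tak} M. Takeuchi, Finite Hopf algebras in braided tensor categories, J. Pure Appl. Algebra 138 (1999) 59--82.

\end{thebibliography}

\end{document}
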